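\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[all]{xy}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\EE{\mathbb E}
\newcommand\LL{\mathbb L}
\newcommand\cO{\mathcal O}
\newcommand\ZZ{\Z\big[\tfrac12\big]}
\newcommand\udot{^{\bullet}}
\newcommand\To{\longrightarrow}
\newcommand{\rt}[1]{\xrightarrow{\ #1\ }}
\newcommand\vir{\mathrm{vir}}
\newcommand\vd{\mathrm{vd}}
\newcommand\Ob{\mathrm{Ob}}
\newcommand\rk{\operatorname{rank}}
\newcommand\im{\operatorname{im}}
\newcommand\id{\operatorname{id}}
\newcommand\coker{\operatorname{coker}}
\renewcommand\Re{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title[Comparing virtual cycles on Calabi-Yau 4-folds]
{A short comparison of the real and algebraic virtual cycles on Calabi-Yau 4-folds}
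\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An oriented projective moduli space $M$ of stable sheaves on a Calabi-Yau 4-fold has a
real virtual cycle, due to Borisov-Joyce, and an algebraic one, due to Oh-Thomas. By
developing a theory of complex Kuranishi structures, Oh and Thomas showed that the two
agree once 2 is inverted, and that the real cycle is 2-torsion in odd virtual dimension.

We prove both results without that theory, using one partition of unity, the usual
deformation to the normal cone of $M$ in projective space, and linear algebra.
\end{abstract}
\maketitle

\section*{Introduction}

Fix an oriented $(-2)$-shifted symplectic derived scheme $\mathbf M$ over $\C$, of
virtual dimension $\vd$, whose truncation $M$ is projective. The main examples are
projective moduli spaces of stable sheaves on Calabi-Yau 4-folds \cite{PTVV}, together
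with a choice of orientation.

\subsection*{Two virtual cycles}
The obstruction spaces of $M$ carry quadratic forms, and a virtual cycle is made by
using only half of each of them. Borisov and Joyce \cite{BJ} divide local obstruction
bundles by real subbundles and glue the results into a derived smooth manifold. This gives
$$
[M]^{\vir}_{BJ}\ \in\ H_{\vd}(M,\Z).
$$
Oh and Thomas \cite{OT1} find a global orthogonal bundle $E$ on $M$ containing an
isotropic cone $C$. For even $\vd$, a localised square root Euler class turns $[C]$ into
$$
[M]^{\vir}\ \in\ A_{\vd/2}\big(M,\ZZ\big).
$$
We give a short proof of the following results, which are \cite[Theorems 4 and 5]{OT2}.

\begin{mainthm}\label{even}
If $\vd$ is even, $[M]^{\vir}$ and $[M]^{\vir}_{BJ}$ have the same image in
$H_{\vd}\big(M,\ZZ\big)$.
\end{mainthm}

\begin{mainthm}\label{odd}
If $\vd$ is odd, $2\,[M]^{\vir}_{BJ}=0$ in $H_{\vd}(M,\Z)$.
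\end{mainthm}

As in \cite{OT2}, both come from a formula over $\Z$. Let $E^-\subset E$ be a maximal
negative definite real subbundle. It meets $C$ only along the zero section, so there is
an intersection class $C\cdot E^-$ in the homology of $M$.

\begin{mainthm}\label{cone}
We have $[M]^{\vir}_{BJ}=C\cdot E^-$ in $H_{\vd}(M,\Z)$.
\end{mainthm}

\subsection*{Earlier work}
Theorem \ref{cone} is where the difficulty lies. The only proof known to us is that of
\cite[Sections 1--8]{OT2}, on which later comparison results such as \cite{Sa2} are
built. It introduces sheaves of partially holomorphic functions and a theory of Kuranishi
structures based on them. It then constructs a global chart in that theory, shows that
the rescaled graphs of its section converge to $C$ as currents, and uses homotopies of
cdgas to prove that half of this chart is one of Borisov-Joyce's derived manifolds.

Smooth and algebraic virtual cycles were first compared, for perfect obstruction
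theories, by Li-Tian \cite{LT} and Siebert \cite{Si}. The idea of doing so by rescaling a
smooth section, as in MacPherson's graph construction \cite[Remark 5.1.1]{Fu}, is
Siebert's. It was carried over to derived manifolds by Savvas \cite{Sa1}, and we use it
too.

\subsection*{The proof}
We do not construct a Kuranishi structure. The class $[M]^{\vir}_{BJ}$ is by definition
the localised Euler class of some smooth global chart $(W,F,\sigma)$, and we work with
that chart. We \emph{map into it} from a neighbourhood of $M$ in a projective space $P$.

What we ask of the map $g$ is that, to leading order, $\sigma\circ g$ should be a real
linear function of the algebraic equations of $M\subset P$. Such maps exist locally, and
Taylor's theorem shows that they can be averaged (Section \ref{leading}). The condition
says that $t^{-1}\sigma\circ g$ extends continuously to $t=0$ in the deformation to the
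normal cone of $M\subset P$. That space is global and algebraic, so no limit of cycles
has to be analysed. At $t=0$ we find the intersection of $C$ with a real subbundle of
$E$. This subbundle need not be negative definite, but an explicit shear of $E$ makes it
so without moving any point of $C$. This proves Theorem \ref{cone} (Section
\ref{deform}).

Theorem \ref{odd} follows on multiplying by $-1$ in $E$. Theorem \ref{even} follows from
a blow up formula of Kiem-Park \cite{KP}; this last deduction is the one in
\cite[Section 10]{OT2}, and is included for completeness. No result of \cite{OT2} is
assumed. What we take from \cite{BJ, OT1} are the constructions of the two classes,
recalled in Sections \ref{iso} and \ref{BJ}.

\subsection*{Notation: localised Euler classes}
We use the Euclidean topology and Borel-Moore homology, which on $M$ is ordinary
homology. Pullbacks of bundles are often left out of the notation. Real subbundles and
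real bundle maps over $M$ are only required to be continuous.

Let $F$ be an oriented real bundle of rank $f$ on a locally compact space $Y$, and
$\sigma$ a continuous section whose zeros lie in a closed set $Z$. Pulling back the Thom
class gives $e(F,\sigma)\in H^f(Y,Y\smallsetminus Z)$, and hence
$$
e(F,\sigma)\cap\xi\ \in\ H_{d-f}(Z)\qquad\text{for }\xi\in H_d(Y).
$$
We use the following standard properties; see \cite[Sections 19.1 and 19.2]{Fu}.
\begin{itemize}
\item[(E1)] This operation commutes with proper pushforward and with restriction to open
neighbourhoods of $Z$. It is unchanged by homotopies of $(F,\sigma)$ whose zeros stay in
$Z$.
\item[(E2)] Direct sums give cup products. In particular the result is unchanged by
\emph{stabilisation}: pulling everything back to the total space of an oriented bundle
$N$ of even rank, and adding $N$ and its tautological section to $(F,\sigma)$.
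\item[(E3)] For the canonical section of $\cO(\Delta)$, where $\Delta$ is an effective
Cartier divisor, it takes an algebraic cycle $\xi$ to the class of $\Delta\cdot\xi$.
\end{itemize}

\setcounter{tocdepth}{1}
\tableofcontents

\section{The isotropic cone}\label{iso}

\subsection*{Negative subspaces}
Let $E$ be a complex vector space of dimension $r$ with a nondegenerate symmetric form
$q$, and write $q(e)=q(e,e)$. Call a real subspace $E^-\subset E$ \emph{negative} if it
has real dimension $r$ and $\Re q$ is negative definite on it. We then set
$E^+:=E/E^-$.

In an orthonormal basis the negative subspaces are the graphs of the linear maps
$i\R^r\to\R^r$ of norm less than $1$, so they form a contractible space. An orientation
of $E$ is an $SO(r,\C)$-orbit of orthonormal bases. By projecting these bases, it is
equivalent to an orientation of the real vector space $E^+$.

Let $A\subset E$ be a complex isotropic subspace. Then $A\cap E^-=0$. Also
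$A^\perp+E^-=E$, since the $\Re q$-orthogonal of the left hand side is the intersection
of $A$ with a positive definite subspace. So $A^\perp\cap E^-$ has dimension
$r-2\dim_\C A$ and maps isomorphically to a negative subspace of $A^\perp/A$. We get an
exact sequence
\begin{equation}\label{red}
0\To A\To E^+\To(A^\perp/A)^+\To0,
\end{equation}
which we use, with the complex orientation of $A$, to orient $A^\perp/A$.

For even $r$, a maximal isotropic $\Lambda\subset E$ is positive in the sense of
\cite{OT1} exactly when $\Lambda\to E^+$ preserves orientations
\cite[Proposition 2.3]{OT1}. So \eqref{red} gives the rule used in \cite{OT1, KP}: a
maximal isotropic $\Lambda\supset A$ is positive if and only if $\Lambda/A$ is. All of
this applies to bundles too. By contractibility, negative subbundles exist and are unique
up to homotopy.

\subsection*{Review of the Oh-Thomas cone}
Let $\EE:=\LL_{\mathbf M}|_M\to\LL_M$ be the obstruction theory, where $\LL_M$ is the
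truncated cotangent complex. At $x\in M$ the complex $\EE^\vee|_x$ has $h^0=T_xM$, and
its $h^1$ is an oriented quadratic space $\Ob_x$. At a stable sheaf $\mathcal F$ these
are $\mathrm{Ext}^1(\mathcal F,\mathcal F)$ and $\mathrm{Ext}^2(\mathcal F,\mathcal F)$.

Embed $M$ in a projective space $P$, with ideal $I$. By \cite[Propositions 4.1 and
4.2]{OT1} the obstruction theory is represented by a chain map
\begin{equation}\label{normal}
\vcenter{\xymatrix@R=16pt{
E\udot\ar[d]_\alpha & T\ar[r]^a & E\ar[r]^{a^*}\ar@{->>}[d] & T^*\ar@{->>}[d] \\
\LL_M && I/I^2\ar[r]^-d & \Omega_P|_M}}
\end{equation}
which is onto in each degree. Here $T$ is an algebraic vector bundle, $(E,q)$ is an
$SO(r,\C)$ bundle, identified with its dual by $q$, and the self-duality of $E\udot$ is
that of $\EE$. In particular $\vd=2\rk T-r$. The subspace $A_x:=\im a_x$ is isotropic,
and
\begin{equation}\label{fibre}
\ker a_x=T_xM,\qquad\ker a^*_x=A_x^\perp,\qquad A_x^\perp/A_x=\Ob_x,
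\end{equation}
the last as oriented quadratic spaces.\footnote{An orientation of $\mathbf M$ is a
trivialisation of $\det\EE$, and \cite{BJ, OT1} have different sign conventions for
determinants. The statement of Theorem \ref{even} presupposes that these are matched. As
usual we match them so that they induce the same orientations on the $\Ob_x$.}

Dualising \eqref{normal} makes $T_P|_M$ a subbundle of $T$, and embeds the normal cone
$C_{M/P}$ in $\ker a^*\subset E$. The pullback to $E$ of the intrinsic normal cone
$[C_{M/P}/T_P]\subset[E/T]$ is
\begin{equation}\label{Cdef}
C\ =\ \big(C_{M/P}\times_MT\big)\big/\,T_P|_M\ \subset\ E,
\qquad(c,w)\longmapsto c+a(w).
\end{equation}
It has pure dimension $\rk T$ and satisfies
\begin{equation}\label{isotropic}
a^*|_C=0\quad\text{and}\quad q|_C=0.
\end{equation}
The first identity is clear from \eqref{Cdef}, and the second is
\cite[Proposition 4.3]{OT1}.

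Let $\tau$ be the tautological section of $E$ over $C$. Given a negative subbundle
$E^-\subset E$, the projection $\tau^+$ of $\tau$ to $E^+$ vanishes only on $M$, by
\eqref{isotropic}.

\begin{defn}
Set $C\cdot E^-:=e(E^+,\tau^+)\cap[C]\in H_{\vd}(M,\Z)$.
\end{defn}

By (E1) this is independent of $E^-$. It is the class called $C\cdot iE_1^\R$ in
\cite{OT2}.

\subsection*{A shear}
The subbundle that arises in our proof is only known to be negative on $\ker a^*$. The
next Lemma shows that this is enough. Its compactness step is the classical lemma of
Finsler on pairs of quadratic forms.

\begin{lem}\label{shear}
Let $K\subset E$ be a real subbundle of rank $r$ such that $\Re q$ is negative definite
on $K_x\cap\ker a_x^*$ for all $x\in M$. Then there is a real linear automorphism
$\theta$ of $E$, equal to the identity on each $\ker a^*_x$, such that $\theta(K)$ is
negative.
\end{lem}

\begin{proof}
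A hermitian metric on $T$ gives an antilinear map $T^*\to T$, $\xi\mapsto\xi^\sharp$,
with $\xi(\xi^\sharp)=|\xi|^2$. For $\kappa\in\R$ set
$$
\theta_\kappa(e)\ :=\ e-\kappa\,a\big((a^*e)^\sharp\big).
$$
This is the identity on $\ker a^*$. Since $a^*a=0$ it has inverse $\theta_{-\kappa}$, and
$$
q(\theta_\kappa e)\ =\ q(e)-2\kappa\,|a^*e|^2.
$$
The unit vectors $e\in K$ with $\Re q(e)\ge0$ form a compact set, on which $a^*e$ never
vanishes. So for $\kappa\gg0$ we have $\Re q(\theta_\kappa e)<0$ for every unit vector
$e\in K$.
\end{proof}

\section{The Borisov-Joyce virtual cycle}\label{BJ}

This Section only recalls the definition of $[M]^{\vir}_{BJ}$. The choices it involves
may be made in any way.

\subsection*{Local charts}
In \cite[Sections 3.1 and 3.2]{BJ}, $\mathbf M$ is covered by spectra of standard form
cdgas. Each gives a complex manifold $V_J$, a holomorphic bundle $E_J$ and a holomorphic
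section $s_J$. The zero scheme of $s_J$ is an open set $M_J\subset M$, with ideal $I_J$
say. Over $M_J$ there is a complex of vector bundles
$$
T_{V_J}|_{M_J}\rt{ds_J}E_J|_{M_J}\rt{b_J}\cdots
$$
whose dual $E_J\udot$ represents $\EE$. In these terms the obstruction theory is the
chain map $(s_J,\id)$ from $E_J\udot$ to $\{I_J/I_J^2\to\Omega_{V_J}|_{M_J}\}$.

After passing to open subsets of the $V_J$, Borisov and Joyce choose real subbundles
$E_J^-\subset E_J$ satisfying condition $(*)$ of \cite[Section 3.3]{BJ}. This asks that
at each $x\in M_J$,
$$
E_J^-\cap\im ds_J=0,\qquad E_J^-+\ker b_J=E_J,
$$
and that the image of $E_J^-\cap\ker b_J$ in $\ker b_J/\im ds_J=\Ob_x$ be a negative
subspace. Let $s_J^+$ be the projection of $s_J$ to $E_J^+:=E_J/E_J^-$. It is immediate
from $(*)$ that at $x$,
\begin{equation}\label{star}
\ker ds_J^+=T_xM,\quad\text{and}\quad
\Ob_x\to\coker ds_J^+\text{ is onto with negative kernel.}
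\end{equation}

The choices are made so that the $(V_J,E_J^+,s_J^+)$ form a Kuranishi atlas on $M$
\cite[Section 2.5 and Theorem 3.15]{BJ}. Any two charts containing $x$ receive coordinate
changes from a third chart containing $x$, which may be one of the two. A coordinate
change is induced by a map of cdgas compatible with the maps to $\mathbf M$
\cite[Corollary 3.11]{BJ}. So its underlying map $\psi_{LJ}\colon V_L\to V_J$, defined
near $x$, is holomorphic and restricts to the identity on the scheme $M$. For the same
reason the coordinate change induces the identity on $T_xM$ and $\Ob_x$.

\subsection*{The global chart}
The atlas defines a compact derived manifold of virtual dimension $\vd$. Like any compact
derived manifold, this is equivalent to a single chart $(W,F,\sigma)$
\cite[Corollary 4.30 and Theorem 4.31]{Jo1}. Here $W\subset\R^k$ is open, $F$ is a smooth
real bundle on $W$ of rank $k-\vd$, and $\sigma$ is a smooth section whose zero set we
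identify with $M$. We may take $k$ to be even.

After shrinking $V_J$ about $M_J$, the equivalence is given by smooth maps
$\phi_J\colon V_J\to W$, equal to the identity on the set $M_J$, and bundle maps
$\Phi_J\colon E_J^+\to\phi_J^*F$; see \cite[Section 2]{Jo2}. They satisfy
\begin{equation}\label{morph}
\sigma\circ\phi_J\ =\ \Phi_J(s_J^+)+O\big(|s_J|^2\big),
\end{equation}
and $(d\phi_J,\Phi_J)$ identifies the kernel and cokernel of $ds_J^+$ with those of
$d\sigma$ at each point of $M_J$. They also commute with the coordinate changes up to
2-isomorphism. We need only two consequences of this. The first is that
\begin{equation}\label{compat}
\phi_J\circ\psi_{LJ}-\phi_L\ =\ O\big(|s_L|\big).
\end{equation}
The second is that the identifications of kernels and cokernels commute with the
coordinate changes. So \eqref{star} gives maps
\begin{equation}\label{pi}
\iota_x\colon T_xM\rt\sim\ker d\sigma_x\quad\text{and}\quad
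\pi_x\colon\Ob_x\To\coker d\sigma_x
\end{equation}
which are independent of $J$, with $\pi_x$ onto and $\ker\pi_x$ a negative subspace.

Thus $\coker d\sigma_x=\Ob_x^+$ is oriented. With the complex orientation of $T_xM$ this
defines the orientation of the derived manifold \cite[Section 3.6]{BJ}. That is, after
shrinking $W$, the bundle $F$ is oriented compatibly with the sequences
\begin{equation}\label{orF}
0\To T_xM\To\R^k\rt{d\sigma_x}F_x\To\Ob_x^+\To0.
\end{equation}
When $\vd$ is even all four terms have even dimension, so no ordering convention is
needed. When $\vd$ is odd the convention will turn out not to matter.

The virtual class is defined by perturbing $\sigma$ to be transverse and taking its zero
set in a neighbourhood that retracts to $M$ \cite[Section 2.6]{BJ}. Equivalently,
\begin{equation}\label{BJdef}
[M]^{\vir}_{BJ}\ =\ e(F,\sigma)\cap[W].
\end{equation}

\section{Leading terms}\label{leading}

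We now relate $\sigma$ to the equations of $M\subset P$. The surjection
$E\cong E^*\to I/I^2$ in \eqref{normal} is a section of $E\otimes I/I^2$. Near $x\in M$
we trivialise $E$ holomorphically and lift this section to a holomorphic map
\begin{equation}\label{s}
s\colon U\To E_x,\qquad x\in U\subset P.
\end{equation}
Its components generate $I$ near $x$ by Nakayama's Lemma, and $ds=a|_{T_P}$ along $M$ by
\eqref{normal}. Other choices change $s$ by an element of
$E_x\otimes\mathfrak m_xI$, so by $o(|s|)$ as we approach $x$. Hence the next definition
is independent of them.

\begin{defn}\label{adapted}
An \emph{adapted triple} over an open set $U\subset P$ consists of a smooth map
$g\colon U\to W$ which is the identity on the set $M\cap U$, and real bundle maps
$\lambda\colon T\to\R^k$ and $\rho\colon E\to F$ over $M\cap U$, such that at every
$x\in M\cap U$,
\begin{itemize}
\item[(i)] $\lambda_x|_{T_xP}=dg_x$;
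\item[(ii)] $\rho_x\circ a_x=d\sigma_x\circ\lambda_x$, and the induced maps
$$
\ker a_x\To\ker d\sigma_x\quad\text{and}\quad A_x^\perp/A_x\To\coker d\sigma_x
$$
are $\iota_x$ and $\pi_x$;
\item[(iii)] in a local trivialisation of $F$,
$$
\sigma(g(v))\ =\ \rho_x\big(s(v)\big)+o\big(|s(v)|\big)\quad\text{as }v\to x.
$$
\end{itemize}
\end{defn}

\subsection*{Local triples}
Given $x\in M_J$, extend local coordinates on $V_J$ from $M$ to $P$. This defines a
holomorphic map $h\colon U\to V_J$ on a neighbourhood of $x\in P$, which is the identity
on the scheme $M\cap U$. Since $h^*I_J\subset I$ we have $s_J\circ h=O(|s|)$.

\begin{lem}\label{local}
After shrinking $U$ about $x$, the map $g=\phi_J\circ h$ is part of an adapted triple.
\end{lem}

\begin{proof}
Pullback by $h$ represents the identity of $\LL_M$. So the obstruction theory is
represented by the chain map
$$
\beta=(h^*s_J,\,dh^*)\ \colon\ E_J\udot\To\big\{I/I^2\to\Omega_P|_M\big\}.
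$$
Now $E_J\udot$ is a bounded above complex of vector bundles. So near $x$ the isomorphism
$E_J\udot\cong\EE\cong E\udot$ is represented by a chain map $\gamma$, and
$\alpha\circ\gamma$ is homotopic to $\beta$. For degree reasons the homotopy is a single
map $\Omega_{V_J}|_M\to I/I^2$. Lift it through the surjection $E\to I/I^2$ and change
$\gamma$ by the resulting homotopy. Then $\alpha\circ\gamma=\beta$.

The dual of $\gamma$ is a chain map which induces the identity on each $T_yM$ and
$\Ob_y$. Call its first two components $\lambda_J\colon T\to T_{V_J}|_M$ and
$\rho_J\colon E\to E_J|_M$. The identity $\alpha\circ\gamma=\beta$ says
\begin{equation}\label{strict}
\lambda_J|_{T_P}=dh\quad\text{and}\quad s_J\circ h\equiv\rho_J(s)\bmod I^2.
\end{equation}
Let $\rho_J^+$ be the projection of $\rho_J$ to $E_J^+$, and set
$$
\lambda:=d\phi_J\circ\lambda_J,\qquad\rho:=\Phi_J\circ\rho_J^+.
$$
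Then (i) is the chain rule. Differentiating \eqref{morph} gives
$d\sigma\circ d\phi_J=\Phi_J\circ ds_J^+$ on $M$, so (ii) follows from the definition of
the maps \eqref{pi}. For (iii), compose \eqref{morph} with $h$ and use \eqref{strict}.
\end{proof}

\begin{lem}\label{close}
Let $g=\phi_J\circ h$ and $g'=\phi_{J'}\circ h'$ be two such maps. Then $g-g'=O(|s|)$
near any point of $M$ at which both are defined.
\end{lem}

\begin{proof}
Near that point choose a chart $V_L$ with coordinate changes to $V_J$ and $V_{J'}$, and a
holomorphic map $h''$ to $V_L$ as above. The holomorphic maps $h$ and
$\psi_{LJ}\circ h''$ agree on the scheme $M$, so in coordinates they differ by $O(|s|)$.
Since $\phi_J$ is locally Lipschitz, \eqref{compat} gives
$g-\phi_L\circ h''=O(|s|)$. The same holds for $g'$.
\end{proof}

\subsection*{Averaging}
Stabilising $(W,F,\sigma)$ to $(W\times\C^m,\,F\oplus\C^m,\,\sigma\oplus\id)$ changes
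none of \eqref{pi}, \eqref{orF} or \eqref{BJdef}, so we are free to do it.

\begin{prop}\label{global}
After a stabilisation, there is an adapted triple $(g,\lambda,\rho)$ over a neighbourhood
$V\subset P$ of all of $M$, with $\lambda$ injective on every fibre.
\end{prop}

\begin{proof}
Cover $M$ by finitely many open sets $U_i\subset P$ carrying adapted triples
$(g_i,\lambda_i,\rho_i)$ from Lemma \ref{local}. Choose smooth $\chi_i\ge0$, compactly
supported in $U_i$, which sum to $1$ on a neighbourhood $V$ of $M$. Using
$W\subset\R^k$, define
$$
(g,\lambda,\rho)\ :=\ \sum\nolimits_i\chi_i\cdot(g_i,\lambda_i,\rho_i).
$$
Then $g$ is the identity on $M$, so $g(V)\subset W$ after shrinking $V$. Fix $x\in M$;
near it only those $i$ with $x\in U_i$ contribute. Condition (i) holds because the
$g_i(x)$ are equal and $\sum d\chi_i=0$. Condition (ii) is preserved by convex
combinations.

For (iii), trivialise $F$ near $x$. Lemma \ref{close} gives $g_i-g=O(|s|)$, so by
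Taylor's theorem
$$
\sigma(g_i(v))\ =\ \sigma(g(v))+d\sigma_{g(v)}\big(g_i(v)-g(v)\big)+O\big(|s(v)|^2\big).
$$
Multiply by $\chi_i(v)$ and sum. The linear terms cancel, leaving
$$
\sigma(g(v))\ =\ \sum\nolimits_i\chi_i(v)\,\sigma(g_i(v))+O\big(|s(v)|^2\big)
\ =\ \rho_x\big(s(v)\big)+o\big(|s(v)|\big).
$$

To make $\lambda$ injective we copy the usual embedding of a compact manifold in
Euclidean space. We may assume that each $U_i$ carries a holomorphic trivialisation
$j_i\colon E\to\C^r$ over $M\cap U_i$ and a corresponding lift $s_i\colon U_i\to\C^r$ as
in \eqref{s}. Put
$$
u:=(\chi_is_i)_i\,\colon\,V\To\C^m\quad\text{and}\quad
j:=(\chi_ij_i)_i\,\colon\,E\To\C^m.
$$
Then $j$ is injective on fibres. At $x\in M$ we have $u(x)=0$ and
$du_x=j_x\circ a_x|_{T_xP}$, while $u=j_x(s)+o(|s|)$ as we approach $x$. Therefore
$$
\big((g,u),\ (\lambda,\,j\circ a),\ (\rho,j)\big)
$$
is an adapted triple for the stabilised chart. Its middle map is injective because
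$\lambda_x$ is injective on $\ker a_x$, by (ii).
\end{proof}

\section{Deformation to the normal cone}\label{deform}

Fix a triple as in Proposition \ref{global}, and write $(W\subset\R^k,F,\sigma)$ for the
stabilised chart. We first express $C\cdot E^-$ as an Euler class of $F$, and then deform
it to \eqref{BJdef}. When $\vd$ is odd we work throughout this Section up to a sign on
each connected component of $M$. These signs are removed in Section \ref{oddsec}.

\subsection*{Linear algebra}
Let $N:=\lambda(T)^\perp\subset\R^k$, a bundle of even rank on $M$, oriented by
$\R^k=\lambda(T)\oplus N$. By (ii) we have $\ker d\sigma\subset\lambda(T)$, so $d\sigma$
embeds $N$ in $F|_M$. The quotient
$$
F'\ :=\ F|_M\big/d\sigma(N)
$$
is an oriented bundle of rank $(k-\vd)-(k-2\rk T)=r$. Let $\rho'\colon E\to F'$ be the
projection of $\rho$.

\begin{lem}\label{linear}
There is a negative subbundle $E^-\subset E$ and an isomorphism $E^+\cong F'$ which takes
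$\tau^+$ to $\rho'(\tau)$ over $C$. It preserves orientations if $\vd$ is even.
\end{lem}

\begin{proof}
Dividing the two middle terms of \eqref{orF} by $N_x$ replaces $d\sigma_x$ by
$\rho'_x\circ a_x\colon T_x\to F'_x$. Since $T_x/T_xM\cong A_x$, condition (ii) gives a
commutative diagram with exact rows
\begin{equation}\label{snake}
\vcenter{\xymatrix@R=16pt{
0\ar[r] & A_x\ar[r]\ar@{=}[d] & A_x^\perp\ar[r]\ar[d]^{\rho'_x}
& \Ob_x\ar[r]\ar[d]^{\pi_x} & 0 \\
0\ar[r] & A_x\ar[r] & F'_x\ar[r] & \Ob_x^+\ar[r] & 0.}}
\end{equation}
As $\pi_x$ is onto, so is $\rho'_x$. Thus $K:=\ker\rho'\subset E$ is a real subbundle of
rank $r$. Moreover $K_x\cap A_x^\perp$ maps isomorphically to $\ker\pi_x$, so $\Re q$ is
negative definite on it.

Take $\theta$ from Lemma \ref{shear} and set $E^-:=\theta(K)$. Then
$\rho'\circ\theta^{-1}$ induces an isomorphism $E^+\to F'$. It agrees with $\rho'$ on
$\ker a^*$, which contains $C$, so it takes $\tau^+$ to $\rho'(\tau)$. For the same
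reason it identifies the sequence \eqref{red} for $A_x\subset E_x$ with the lower row of
\eqref{snake}, by the identity on the outer terms. For even $\vd$ both sequences respect
orientations, the first by \eqref{fibre} and the second by \eqref{orF}.
\end{proof}

So $C\cdot E^-=e(F',\rho'(\tau))\cap[C]$. Now stabilise by $N$ and choose a splitting
$F|_M\cong F'\oplus N$, in which $\rho=(\rho',\rho'')$. On $C\times_MN$ the sections
$(c,n)\mapsto\big(\rho'(c),\,n+t\rho''(c)\big)$, $t\in[0,1]$, all have zero set $M$. So
(E1) and (E2) give
\begin{equation}\label{stable}
C\cdot E^-\ =\ e(F,\sigma_0)\cap[C\times_MN],\qquad
\sigma_0(c,n):=\rho(c)+d\sigma(n),
\end{equation}
and $\sigma_0$ vanishes only on $M$.

\subsection*{A tubular neighbourhood}
By (i), $dg$ is injective along $M$, and so on $V$ after shrinking. Let
$\nu:=(\im dg)^\perp\subset V\times\R^k$, oriented by $\R^k=dg(T_P)\oplus\nu$. The map
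\begin{equation}\label{tube}
(v,n)\longmapsto g(v)+n
\end{equation}
from $\nu$ to $\R^k$ is an orientation preserving local diffeomorphism along the zero
section, and is injective on the compact set $M$. So for small enough $V$ and
$\epsilon>0$ it identifies $\{(v,n)\in\nu:|n|<\epsilon\}$ with an open neighbourhood of
$M$ in $W$.

The real subbundle $L:=\lambda^{-1}(\nu)\subset T$ is complementary to $T_P|_M$. Orient
it by $L\cong T/T_P$, so that $\nu|_M=\lambda(L)\oplus N$ as oriented bundles. By
\eqref{Cdef} the map
$$
C_{M/P}\times_ML\To C,\qquad(c,l)\longmapsto c+a(l),
$$
is a homeomorphism, as it is for any complement $L$. It preserves fundamental classes.
Indeed these have top degree, so we may check this locally on $M$. There $L$ can be
deformed linearly through complements to an algebraic one, for which the map is an
isomorphism of schemes.

Hence $C\times_MN\cong C_{M/P}\times_M\nu|_M$. Since $\rho\circ a=d\sigma\circ\lambda$,
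the section $\sigma_0$ is given on the latter space by the same formula, and
\eqref{stable} becomes
\begin{equation}\label{central}
C\cdot E^-\ =\ e(F,\sigma_0)\cap\big[C_{M/P}\times_M\nu|_M\big],\qquad
\sigma_0(c,n)=\rho(c)+d\sigma(n).
\end{equation}

\subsection*{The deformation}
Let $D=\operatorname{Spec}\cO_P[t,t^{-1}I]\to P\times\C$ be the deformation to the normal
cone \cite[Section 5.1]{Fu}. Its fibres over $\C$ are $D_t=P$ for $t\ne0$ and
$D_0=C_{M/P}$. For any local lift $s$ as in \eqref{s}, the map $s/t$ is holomorphic on
$D|_U$ and restricts on $D_0$ to the inclusion $C_{M/P}\subset E$.

Let $D_{[0,1]}$ be the part of $D$ over the real interval $[0,1]$. The functions $t-b$,
for $b\in[0,1]$, form a homotopy of sections of $\cO_D$ whose zeros lie in $D_{[0,1]}$.
So by (E1) and (E3),
\begin{equation}\label{D01}
[D_0]\ =\ [D_1]\quad\text{in }H_*\big(D_{[0,1]}\big).
\end{equation}

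\begin{proof}[Proof of Theorem \ref{cone}]
Write $(v,t)$ for the image of $y\in D$ in $P\times\C$, and set
$$
Y\ :=\ \big\{(y,n)\ \colon\ y\in D_{[0,1]},\ v\in V,\ n\in\nu_v,\ t|n|<\epsilon\big\}.
$$
This is an open subset of an oriented vector bundle over an open subset of $D_{[0,1]}$.
So \eqref{D01} pulls back to give $[Y_0]=[Y_1]$ in $H_*(Y)$. Here
$Y_0=C_{M/P}\times_M\nu|_M$, while \eqref{tube} identifies $Y_1$ with a neighbourhood of
$M$ in $W$.

Pull $F$ back to $Y$ by the map $(y,n)\mapsto g(v)+tn$, and define a section
$$
\Sigma(y,n)\ :=\ \begin{cases}
t^{-1}\sigma\big(g(v)+tn\big) & t>0,\\[2pt]
\sigma_0(y,n) & t=0.\end{cases}
$$
We claim $\Sigma$ is continuous. It is continuous on each of the two pieces, so suppose
that $t>0$ and that $(y,n)$ tends to a point $(c,n_0)\in Y_0$ over $x\in M$. Then
$v\to x$ and $s(v)/t\to c$; in particular $|s(v)|=O(t)$. In a trivialisation of $F$,
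Taylor's theorem and (iii) give
\begin{align*}
\Sigma(y,n)\ &=\ t^{-1}\sigma(g(v))+d\sigma_{g(v)}(n)+O(t)\\
&=\ \rho_x\big(s(v)/t\big)+d\sigma_{g(v)}(n)+o(1).
\end{align*}
This tends to $\rho_x(c)+d\sigma_x(n_0)=\sigma_0(c,n_0)$, proving the claim.

The zero set of $\Sigma$ is $M\times[0,1]$. For $t>0$ this is because \eqref{tube} is
injective, and for $t=0$ it was noted after \eqref{stable}. So we may cap $e(F,\Sigma)$
with $[Y_1]=[Y_0]$ to obtain an equality in $H_{\vd}(M\times[0,1])=H_{\vd}(M)$. Its two
sides are $[M]^{\vir}_{BJ}$, by \eqref{BJdef}, and $C\cdot E^-$, by \eqref{central}.
\end{proof}

\section{Odd virtual dimension}\label{oddsec}

Suppose $\vd$ is odd, so that $r$ is odd. We use the classical argument that the Euler
class of a bundle of odd rank is 2-torsion \cite[Property 9.4]{MS}.

Multiplication by $-1$ is an automorphism of the scheme $C$, so it preserves $[C]$. It is
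the identity on $M$, and it pulls $e(E^+,\tau^+)$ back to
$$
e(E^+,-\tau^+)\ =\ (-1)^r\,e(E^+,\tau^+).
$$
By (E1), therefore, $C\cdot E^-=-\,C\cdot E^-$. This holds on each connected component of
$M$, so the signs ignored in Section \ref{deform} have no effect. Thus Theorem \ref{cone}
holds as stated and $2\,[M]^{\vir}_{BJ}=0$, which is Theorem \ref{odd}.\hfill$\square$

\section{The algebraic virtual cycle}

Suppose now that $\vd$, and hence $r$, is even. For an oriented orthogonal bundle $G$ of
even rank, let $\sqrt e(G)$ be the Edidin-Graham class \cite{EG}. On the homology classes
of algebraic cycles, with $\ZZ$ coefficients, it acts as the Euler class of $G^+$,
\begin{equation}\label{EG}
\sqrt e(G)\ =\ e(G^+);
\end{equation}
see \cite[Proposition 3]{EG}. (Once 2 is inverted this can be checked on the bundle of
isotropic flags. There $\sqrt e(G)$ is the top Chern class of a positive maximal
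isotropic $\Lambda$, and $\Lambda\cong G^+$ as oriented bundles.)

The class $[M]^{\vir}$ of \cite[Definition 4.4]{OT1} is $\sqrt e(E)\cap[C]$ localised to
the zero locus $M$ of $\tau$. Kiem and Park compute it as follows
\cite[Definition 4.1 and Theorem 5.2]{KP}. Let $p\colon\widetilde C\to C$ be the blow up
of the zero section, with exceptional divisor $\bar p\colon\Delta\to M$. Then $p^*\tau$
is the canonical section of an isotropic line subbundle $\ell=\cO(\Delta)\subset E$.
Write $[C]=p_*\xi+\eta$, with $\xi$ a cycle on $\widetilde C$ and $\eta$ a cycle on $M$.
Then
\begin{equation}\label{KP}
[M]^{\vir}\ =\ \bar p_*\Big(\sqrt e(\ell^\perp/\ell)\cap(\Delta\cdot\xi)\Big)
+\sqrt e(E)\cap\eta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{even}]
On $\widetilde C$, a splitting of \eqref{red} gives an oriented isomorphism
$E^+\cong\ell\oplus(\ell^\perp/\ell)^+$, under which $p^*\tau^+=(p^*\tau,0)$. On $M$ the
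section $\tau^+$ is zero. So (E1), (E2) and (E3) give
$$
e(E^+,\tau^+)\cap[C]\ =\
\bar p_*\Big(e\big((\ell^\perp/\ell)^+\big)\cap(\Delta\cdot\xi)\Big)+e(E^+)\cap\eta.
$$
The left hand side is $[M]^{\vir}_{BJ}$ by Theorem \ref{cone}. After inverting 2, the
right hand side is the homology class of \eqref{KP}, by \eqref{EG}.
\end{proof}

\end{document}
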